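\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\title[Instability of Newtonian boson stars]{Instability of Newtonian boson stars:\\ the case of large angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two families of standing waves of the Schr\"odinger--Newton system in $\R^3$ whose instability has been predicted numerically: the spinning ground states with winding number $m$, and the $\ell$-boson stars.

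We prove that the former are linearly and orbitally unstable for all but finitely many $m$. For every given number of nodes, we prove that so are the latter for all but finitely many $\ell$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

This paper deals with the time dependent Schr\"odinger--Newton system
\begin{equation}\label{SN}\tag{$\mathcal{SN}$}
\begin{cases}
i\partial_t\psi=-\Delta\psi-\phi\psi&\hbox{in }\R\times\R^3,\\
-\Delta\phi=|\psi|^2&\hbox{in }\R\times\R^3,
\end{cases}
\end{equation}
where $\psi$ takes values in $\C^N$, $N\ge1$, and $\phi$ vanishes at infinity. Writing $\phi_\psi=(-\Delta)^{-1}|\psi|^2$, the system reduces to a single nonlocal equation. Its standing waves $e^{i\omega t}\Psi(x)$, known as Newtonian boson stars, are given by the solutions of
\begin{equation}\label{prof}
-\Delta\Psi+\omega\Psi=\phi_\Psi\Psi,\qquad \Psi\in H^1(\R^3;\C^N),\quad\omega>0 .
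\end{equation}
These are smooth and decay exponentially. The scaling $(\Psi,\omega)\mapsto(s^2\Psi(s\,\cdot),s^2\omega)$ preserves \eqref{prof}.

When $N=1$, the minimizer of the energy
\[
E(\Psi)=\int_{\R^3}|\nabla\Psi|^2\,dx-\frac12\int_{\R^3}\phi_\Psi|\Psi|^2\,dx
\]
at fixed mass is radial, unique up to symmetries, and orbitally stable \cite{Lieb,CL}. There are two standard ways of giving angular momentum to the particles of the star.

The first one is to make it rotate. In cylindrical coordinates $(\rho,\theta,z)$, a \emph{spinning ground state} with winding number $m\ge1$ is a minimizer of $E$, at fixed mass, among the functions
\[
\Psi=U(\rho,z)e^{im\theta}\in H^1(\R^3;\C).
\]
We may take $U>0$. Minimizers exist for every $m$, by Steiner symmetrization in $z$ and the compact embeddings of \cite{Lions}. In simulations, spinning scalar boson stars break up under perturbations which are not axially symmetric, both in general relativity \cite{SG} and in the Newtonian theory \cite{DLPPT}. In \cite{DLPPT} the authors also show that these stars are saddle points of the energy at fixed mass and angular momentum. They compute growing modes numerically, and they give a formal description of the instability for large $m$. A saddle point of a Hamiltonian system may still have a purely imaginary spectrum, and to our knowledge the existence of a growing mode has not been proved for any $m$.

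The second way is to take $N=2\ell+1$ and fill a whole shell of spherical harmonics \cite{Alc}. Let $\Y:\mathbb S^2\to\R^{2\ell+1}$ have as components an orthogonal basis of the real spherical harmonics of degree $\ell$, all with the same norm, normalized so that $|\Y|\equiv1$. An \emph{$\ell$-boson star with $n$ nodes} is a solution of \eqref{prof} of the form
\[
\Psi=u(r)\Y(x/r),\qquad r=|x|,
\]
where $u$ is real and has exactly $n$ zeros in $]0,\infty[$. We refer to \cite{CS} for existence and radial stability. On the basis of numerical computations, Ch\'avez Nambo, Roque and Sarbach conjectured that the stars with $n\ge1$ are unstable \cite{RCS}. They also conjectured that the nodeless ones, although stable under radial perturbations, are unstable as soon as $\ell\ge2$ \cite{CRS}. We are not aware of a proof for any $\ell\ge2$.

Before stating our results we fix the terminology. We call $\Psi$ \emph{linearly unstable} if the linearization of \eqref{SN} at $e^{i\omega t}\Psi$ has an eigenvalue $\lambda$ with $\Re\lambda>0$ (see Section \ref{prel}). Let $\mathcal O$ be the orbit of $\Psi$ under the unitary group of $\C^N$ and the isometries of $\R^3$. We call $\Psi$ \emph{orbitally unstable} if there are $\delta>0$ and initial data arbitrarily close to $\Psi$ in $H^1$ whose solutions reach, at some positive time, an $H^1$-distance at least $\delta$ from $\mathcal O$.

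\begin{theorem}\label{Th1}
There exist $m_0$ and $c>0$ such that, for $m\ge m_0$, every spinning ground state with winding number $m$ is linearly and orbitally unstable. More precisely, for at least $cm/\sqrt{\log m}$ integers $j\in\,]0,m[$ there is a growing mode with angular dependence $e^{i(m\pm j)\theta}$ and
\[
\Re\lambda\ge\frac{c\,\omega}{\log m}.
\]
\end{theorem}

\begin{theorem}\label{Th2}
For every $n\ge0$ there exists $\ell_0(n)$ such that, for $\ell\ge\ell_0(n)$, every $\ell$-boson star with $n$ nodes is linearly unstable, with a real eigenvalue $\lambda>0$, and orbitally unstable.
\end{theorem}

Neither theorem assumes uniqueness or nondegeneracy of the star, and Theorem \ref{Th2} needs no minimality. We stress that we do not compute $m_0$ and $\ell_0(n)$. Thus the conjectures remain open for finitely many $m$ and, for each $n$, for finitely many $\ell$. These may include the small values covered by the simulations.

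The two instabilities have different causes. For large $m$ the star is a thin ring, which breaks into beads. This is the picture proposed in \cite{DLPPT}. The closest rigorous result is due to Mizumachi \cite{Miz}, who treated vortices of large degree of the planar Schr\"odinger equation with a local power nonlinearity. He compared them with the transverse instability of a straight soliton \cite{ZR}, and we follow the same idea. In our case the potential of a straight filament diverges logarithmically, so the radius of the ring is fixed by terms which are small with respect to the energy. We obtain from the minimality enough estimates to avoid any limit problem.

For large $\ell$ the star is a thin spherical shell, which bends. The mechanism is a quantum counterpart of the firehose instability of stellar sheets \cite{FP}. A rigid displacement of a flat sheet is exactly neutral, and the tangential motion of the particles changes this balance. The sign of the change is given by a sum rule which is insensitive to the number of nodes.

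In both proofs we bound the nonlocal term from below by testing the Poisson equation against a suitable function, as is done in \cite[Lemma 2.1(iv)]{ADV} for a critical Schr\"odinger--Newton system.

Section \ref{prel} contains a criterion for real eigenvalues and the passage from linear to orbital instability. Theorem \ref{Th1} is proved in Section \ref{ring} and Theorem \ref{Th2} in Section \ref{shell}.

\medskip
\noindent{\bf Notations:} $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ are the scalar product and the norm of $L^2$. For a self-adjoint operator $T$ we write $T(f)$ for its quadratic form. The letters $c,C$ stand for positive constants, independent of $m$ and $\ell$, whose value may change. We write $a\asymp b$ when $cb\le a\le Cb$.

\section{Preliminaries}\label{prel}

\subsection{The linearized problem}
Setting $\psi=e^{i\omega t}(\Psi+v)$ in \eqref{SN} we get $\partial_tv=\mathcal Lv+\mathcal N(v)$, where
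\begin{equation}\label{lin}
i\mathcal Lv=(-\Delta+\omega-\phi_\Psi)v-2\big[(-\Delta)^{-1}\Re(\bar\Psi\cdot v)\big]\Psi .
\end{equation}
By the Hardy and Sobolev inequalities, $\mathcal N$ is the sum of a bounded quadratic map and a bounded cubic map of $H^1$ into itself. The operator $\mathcal L$ is only real linear, and its spectrum is understood after complexification.

Testing $-\Delta\phi=f$ against $\eta$ and using the Cauchy--Schwarz inequality gives the Dirichlet principle
\begin{equation}\label{dir}
\langle f,(-\Delta)^{-1}f\rangle=\sup_{\eta\ne0}\frac{|\langle f,\eta\rangle|^2}{|\nabla\eta|_2^2}.
\end{equation}

Suppose now that $\Psi$ is $\R^N$-valued. Define $B:\dot H^1(\R^3)\to L^2(\R^3;\R^N)$ by $B\eta=\sqrt2\,\eta\Psi$. This operator is compact, and $B^*f=\sqrt2(-\Delta)^{-1}(\Psi\cdot f)$. For $v=f+ig$ the linearized equation reads
\[
\partial_tf=L_-g,\qquad\partial_tg=-L_+f,\qquad L_-=-\Delta+\omega-\phi_\Psi,\qquad L_+=L_--BB^* .
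\]
The following is a version of the classical Jeans criterion. It does not require $L_-$ to be positive.

\begin{lemma}\label{jeans}
Let $\mathcal X\subset L^2$ and $\mathcal Y\subset\dot H^1$ be closed subspaces such that $B\mathcal Y\subset\mathcal X$ and $B^*\mathcal X\subset\mathcal Y$. Assume that $\mathcal X$ reduces $L_-$ and that $L_-$ has a bounded inverse on $\mathcal X$. If
\begin{equation}\label{J}
2\langle\eta\Psi,L_-^{-1}(\eta\Psi)\rangle>|\nabla\eta|_2^2
\end{equation}
for some $\eta\in\mathcal Y$, then $\mathcal L$ has a real eigenvalue $\lambda>0$.
\end{lemma}

\begin{proof}
The operators $B^*L_-(L_-^2+\lambda^2)^{-1}B$ on $\mathcal Y$ are compact and self-adjoint. They depend continuously in norm on $\lambda\ge0$ and tend to $0$ as $\lambda\to\infty$. By \eqref{J}, the largest eigenvalue exceeds $1$ at $\lambda=0$, so it equals $1$ at some $\lambda>0$. Let $\xi$ be a corresponding eigenvector and put
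\[
f=L_-(L_-^2+\lambda^2)^{-1}B\xi,\qquad g=\lambda(L_-^2+\lambda^2)^{-1}B\xi .
\]
Then $B^*f=\xi\neq0$, $L_-g=\lambda f$ and $L_+f=L_-f-B\xi=-\lambda g$.
\end{proof}

\subsection{From linear to orbital instability}
We use approximate solutions of high order, in the manner of Grenier \cite{Gr}. See \cite{GO} for local nonlinearities.

\begin{lemma}\label{orb}
A linearly unstable solution of \eqref{prof} is orbitally unstable.
\end{lemma}

\begin{proof}
On $H^1$, the operator $\mathcal L$ is a bounded and relatively compact perturbation of $i(\Delta-\omega)$. Hence $\|e^{t\mathcal L}\|\le e^{\beta|t|}$ for some $\beta$, and the spectrum in $\{\Re\lambda>0\}$ consists of eigenvalues. Choose an eigenvalue $\lambda$ whose real part $\alpha$ is larger than half of the supremum of the real parts of the spectrum. Then $p\lambda+q\bar\lambda$ belongs to the resolvent set for all integers $p,q\ge0$ with $p+q\ge2$.

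Fix $K$ with $(K+1)\alpha>\beta$, and look for an approximate solution
\[
v_K(t)=\sum_{1\le p+q\le K}e^{(p\lambda+q\bar\lambda)t}v_{pq},
\]
where $v_{10}$ is an eigenvector and $v_{qp}$ is the conjugate of $v_{pq}$ in the complexified space. For $p+q\ge2$ we determine $v_{pq}$ recursively, by requiring that $(p\lambda+q\bar\lambda-\mathcal L)v_{pq}$ be the corresponding coefficient of $\mathcal N(v_K)$. That coefficient involves only terms of lower order. Then
\[
e_K:=\mathcal Lv_K+\mathcal N(v_K)-\partial_tv_K=O(e^{(K+1)\alpha t})\quad\hbox{in $H^1$, as }t\to-\infty .
\]
For $t_0$ sufficiently negative, the map
\[
y\mapsto\int_{-\infty}^te^{(t-s)\mathcal L}\big[\mathcal N(v_K+y)-\mathcal N(v_K)+e_K\big](s)\,ds
\]
is a contraction of a ball for the norm $\sup_{t\le t_0}e^{-(K+1)\alpha t}\|y(t)\|_{H^1}$. Its fixed point gives a nonconstant solution $v=v_K+y$ which tends to $0$ as $t\to-\infty$.

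Every point of $\mathcal O$ solves \eqref{prof} with the same $\omega$. So, if $\Psi+v(t_0)$ belonged to $\mathcal O$, uniqueness for the Cauchy problem would force $v$ to be constant. Since $\mathcal O$ is closed, $\Psi+v(t_0)$ is at a distance $\delta>0$ from it. The initial data $\Psi+v(t)$, with $t\to-\infty$, have the required property.
\end{proof}

It is therefore enough to prove the statements on linear instability.

\section{Spinning ground states}\label{ring}

Throughout this section $\Psi$ is a spinning ground state and $m$ is large.

\subsection{Reduction to a half plane}
Let $\Pi=\{x=(\rho,z):\rho>0\}$ and $\nu^2=m^2-\frac14$. We write
\[
\Psi=\mathsf N\rho^{-1/2}w(x)e^{im\theta},\qquad w>0,\qquad\int_\Pi w^2\,dx=1,
\]
and we use the scaling to obtain $\int_\Pi|\nabla w|^2\,dx=1$. Define the probability measure $d\mu=w^2dx$ and
\[
R=\Big(\int\rho^{-2}\,d\mu\Big)^{-1/2},\qquad b(x)=\frac R\rho,\qquad A=\int_\Pi\Big(|\nabla w|^2+\frac{\nu^2}{\rho^2}w^2\Big)dx=1+\frac{\nu^2}{R^2}.
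\]
In particular $\int b^2\,d\mu=1$.

On functions of the form $\rho^{-1/2}\eta(x)e^{ij\theta}$, the operator $-\Delta$ of $\R^3$ acts as $-\Delta+(j^2-\frac14)\rho^{-2}$ on $\Pi$. We call $G_j$ its inverse. By \eqref{dir}, $0\le G_j\le G_0$. Integrating the Newton kernel in $\theta$, we find that $G_0$ has kernel $\frac1{2\pi}q\big(|x-x'|/\sqrt{\rho\rho'}\big)$, where
\begin{equation}\label{q}
q(s)=\int_0^\pi\frac{d\theta}{\sqrt{s^2+4\sin^2(\theta/2)}},\qquad\Big|q(s)-\log\Big(1+\frac1s\Big)\Big|\le C .
\end{equation}
Put $\beta(x,x')=\sqrt{b(x)b(x')}$ and
\[
\Phi(x)=\int\beta\,q\Big(\frac{\beta|x-x'|}R\Big)d\mu(x'),\qquad D=\int\Phi\,d\mu,\qquad\gamma=\frac{\mathsf N^2}{2\pi R}.
\]
Then $\phi_\Psi=\gamma\Phi$ and $E(\Psi)=2\pi\mathsf N^2(A-\gamma D/2)$.

Minimality with respect to the dilations that preserve the mass has two consequences. First, $\gamma D=4A$. Second, $w$ maximizes the dilation invariant quotient $D/(R\sqrt A)$ among the functions normalized in $L^2(\Pi)$. Testing \eqref{prof} with $\Psi$ gives $A+\omega=\gamma D$. In conclusion,
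\begin{equation}\label{EL}
Hw=0,\qquad H=-\Delta+V,\qquad V=(A-1)b^2+3A-\gamma\Phi,\qquad\omega=3A,\qquad\gamma=\frac{4A}D .
\end{equation}
Since $w>0$, we have $H\ge0$.

\subsection{The shape of the ring}
We set
\[
a=\log(1+R),\qquad\Theta(s)=\log(1+\min\{s,R\}).
\]

\begin{lemma}\label{shape}
There exist a constant $K$, independent of $m$, and a point $x_m\in\Pi$ with $|b(x_m)-1|\le\frac12$ such that:
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{s1} $R\asymp m/\sqrt{\log m}$, $A\asymp a\asymp\log m$ and $\gamma\asymp1$;
\item\label{s2} $\mu(\{|x-x_m|\le K\})\ge\frac12$;
\item\label{s3} $V(x)+C\ge1+c\,a\,(b(x)-1)^2+c\,\Theta(|x-x_m|)$ in $\Pi$;
\item\label{s4} $w^2\le Cb$ in $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s,\beta>0$ we have the elementary inequalities
\begin{gather*}
\beta\log\Big(1+\frac R{\beta s}\Big)\le1+\beta\log\Big(1+\frac Rs\Big),\\
\log\Big(1+\frac Rs\Big)\le a-\Theta(s)+\log2+\log\Big(1+\frac1s\Big).
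\end{gather*}
The Gagliardo--Nirenberg inequality bounds $w$ in $L^4$. Hence, by the Cauchy--Schwarz inequality,
\[
\int\sqrt{b(x')}\log\Big(1+\frac1{|x-x'|}\Big)d\mu(x')\le C .
\]
Therefore \eqref{q} yields
\begin{equation}\label{Phi}
\Phi(x)\le1+\sqrt{b(x)}\Big(C+a\int\sqrt b\,d\mu-\int\sqrt{b(x')}\,\Theta(|x-x'|)\,d\mu(x')\Big).
\end{equation}
Moreover,
\begin{equation}\label{bb}
b^2+3-4\sqrt b=(b-1)^2+2(\sqrt b-1)^2\ge(b-1)^2,
\end{equation}
so that $\int\sqrt b\,d\mu\le1-\frac14\int(b-1)^2d\mu$. Integrating \eqref{Phi} we obtain
\begin{equation}\label{up}
D\le a+C-\frac a4\int(b-1)^2\,d\mu-\iint\beta\,\Theta(|x-x'|)\,d\mu\,d\mu .
\end{equation}

Let $R_0=\nu/\sqrt{\log\nu}$. As a competitor in the quotient we take a fixed smooth function with compact support, with unit $L^2$ norm and unit Dirichlet integral, translated to $(R_0,0)$. By \eqref{q}, its quotient is at least $(\log R_0-C)/\nu$. Since $R\sqrt A=\sqrt{R^2+\nu^2}$, we deduce that
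\begin{equation}\label{low}
D\ge(\log R_0-C)\sqrt{1+R^2/\nu^2}.
\end{equation}
Comparing \eqref{up} with \eqref{low} gives first $R\ge cR_0$. Next put $y=R/R_0$, so that $R^2/\nu^2=y^2/\log\nu$ and $a\le\log R_0+\log(1+y)$. The same comparison gives
\[
c\min\{y^2,\,y\sqrt{\log\nu}\}\le\log(1+y)+C,
\]
whence $y\le C$. Thus $R\asymp R_0$ and
\begin{equation}\label{def}
|D-a|\le C,\qquad\int(b-1)^2\,d\mu\le\frac Ca,\qquad\iint\beta\,\Theta(|x-x'|)\,d\mu\,d\mu\le C .
\end{equation}
Together with \eqref{EL}, this proves (\ref{s1}).

By \eqref{def}, the set $F=\{|b-1|\le\frac12\}$ has measure at least $1-C/a$, and there is $x_m\in F$ with $\int_F\Theta(|x-x_m|)\,d\mu\le C$. Property (\ref{s2}) follows from Chebyshev's inequality.

By (\ref{s2}) and the subadditivity of $\Theta$, the last integral in \eqref{Phi} is at least $c\,\Theta(|x-x_m|)-C$. Also, $\gamma a\le4A+C$ by \eqref{EL} and \eqref{def}. Therefore
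\[
V\ge A\big(b^2+3-4\sqrt b\big)-C(1+b^2)+c\sqrt b\,\Theta(|x-x_m|).
\]
Now (\ref{s3}) follows from \eqref{bb} and $A\asymp a$. In the region $b\le\frac14$ we use that $\Theta\le a\le2a(b-1)^2$.

Finally, the extension of $w$ by zero satisfies $-\Delta w\le Cw$ in $\R^2$ and $|w|_2=1$, so $w\le C$. For $\rho\ge4R$ we have $V\ge1$ by (\ref{s3}), and the maximum principle gives $w\le Ce^{-(\rho-4R)}$ there. These two bounds imply (\ref{s4}).
\end{proof}

\subsection{The modes of angular number $j$}
Let $0<j<m$ and $k=j/R$. We look for solutions of $\partial_tv=\mathcal Lv$ of the form
\[
v=\rho^{-1/2}e^{im\theta}\big(\xi_+(x)e^{ij\theta+\lambda t}+\overline{\xi_-(x)}\,e^{-ij\theta+\bar\lambda t}\big).
\]
Define on $\Pi$
\[
K_jf=4\pi\gamma\sqrt b\,w\,G_j(\sqrt b\,wf),\qquad T_-=H+k^2b^2,\qquad T_+=T_--K_j,\qquad S=\frac{2mj}{\rho^2}.
\]
By \eqref{lin}, the equations for $\xi_\pm$ are
\[
\pm i\lambda\xi_\pm=(T_-\pm S)\xi_\pm-\tfrac12K_j(\xi_++\xi_-).
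\]
In terms of $f=\xi_++\xi_-$ and $ig=\xi_+-\xi_-$ they become
\begin{equation}\label{sys}
T_+f+(\lambda+iS)g=0,\qquad T_-g=(\lambda+iS)f .
\end{equation}
We solve \eqref{sys} in the complex space $X=H^1_0(\Pi)$, with the norm $\|f\|^2=H(f)+|f|_2^2$. For each fixed $m$ this norm is equivalent to the usual one, and $f,g\in X$ give $v\in H^1(\R^3)$. By Lemma \ref{shape}(\ref{s3}),
\begin{equation}\label{pot}
\int_\Pi\big(1+a(b-1)^2+\Theta(|x-x_m|)\big)|f|^2\,dx\le C\|f\|^2 .
\end{equation}

\begin{lemma}\label{forms}
There exists $k_0>0$ such that, for $m$ large and $k_0/2\le k\le k_0$:
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{f1} $T_+(w)\le-1$;
\item\label{f2} $0\le K_j(f)\le C|f|_2^2$ and $T_-(f)\asymp\|f\|^2$ for all $f\in X$;
\item\label{f3} $T_+(f)\ge c\|f\|^2$ whenever $\langle f,w\rangle=0$;
\item\label{f4} if $S_0=S(x_m)$, multiplication by $S-S_0$ has norm at most $Ca^{-1/2}$ from $X$ to $X^*$.
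\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dir},
\begin{equation}\label{Kj}
K_j(f)=4\pi\gamma\sup_{\eta\ne0}\frac{|\langle\sqrt b\,wf,\eta\rangle|^2}{\int_\Pi\big(|\nabla\eta|^2+(j^2-\frac14)\rho^{-2}|\eta|^2\big)dx}.
\end{equation}
For $kK<\frac12$, let $\eta$ equal $1$ for $|x-x_m|\le K$, vanish for $|x-x_m|\ge1/k$, and be affine in $\log|x-x_m|$ in between. If $k$ stays in a compact subset of $]0,1/(2K)[$ and $m$ is large, $\eta$ is supported in $\{\frac14\le b\le2\}$. The denominator in \eqref{Kj} is then at most $C/\log(1/(kK))$. By Lemma \ref{shape}(\ref{s2}), the numerator for $f=w$ is at least $c$. Thus
\[
T_+(w)=k^2-K_j(w)\le k^2-c\log\frac1{kK},
\]
with $c$ independent of $k$. We now fix $k_0$ so small that (\ref{f1}) holds.

Dropping the gradient in \eqref{Kj} and using Lemma \ref{shape}(\ref{s4}), we get
\[
K_j(f)\le C\int_\Pi b^{-1}w^2|f|^2\,dx\le C|f|_2^2 .
\]
From $1\le2b^2+2(b-1)^2$ and \eqref{pot} we have
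\begin{equation}\label{L2}
|f|_2^2\le2|bf|_2^2+\frac Ca\|f\|^2,\qquad|bf|_2^2\le C\|f\|^2 .
\end{equation}
Since $H\ge0$, (\ref{f2}) follows.

The second variation of $E$ at the constrained minimizer $\Psi$ is nonnegative. This means that $H(f)\ge K_0(f)$ when $\langle f,w\rangle=0$. As $K_j\le K_0$, for such $f$ we get $T_+(f)\ge k^2|bf|_2^2$. Then, by (\ref{f2}) and \eqref{L2},
\[
\|f\|^2\le T_+(f)+C|f|_2^2\le CT_+(f)+\frac Ca\|f\|^2,
\]
which gives (\ref{f3}).

To prove (\ref{f4}), note that
\[
|S-S_0|=\frac{2mk}R\,|b^2-b(x_m)^2|\le C\sqrt a\,|b^2-b(x_m)^2| .
\]
If $|x-x_m|\le R/a$, the right hand side is at most $Ca^{-1/2}$. If $|x-x_m|>R/a$, then $\Theta(|x-x_m|)\ge a/2$, so the weight in \eqref{pot} is at least $c\,a(1+b^2)$. In both cases $|S-S_0|$ is bounded by $Ca^{-1/2}$ times that weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1} completed]
Let $k_0/2\le j/R\le k_0$. By Lemma \ref{shape}(\ref{s1}) there are at least $cm/\sqrt{\log m}$ such integers $j$, all smaller than $m$. Put $\sigma=\lambda+iS_0$ and $\mathcal E=i(S-S_0)$. Eliminating $g$ from \eqref{sys}, we have to find $\sigma$ and $f\ne0$ such that
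\[
P(\sigma)f:=T_+f+(\sigma+\mathcal E)T_-^{-1}(\sigma+\mathcal E)f=0 .
\]
By Lemma \ref{forms}, for bounded $\sigma$ we have, as operators from $X$ to $X^*$,
\begin{equation}\label{pert}
P(\sigma)=T_++\sigma^2T_-^{-1}+O(a^{-1/2}).
\end{equation}

We first study the principal part. Let
\[
\sigma_0^2=\sup_{f\ne0}\frac{-T_+(f)}{T_-^{-1}(f)} .
\]
Taking $f=w$ gives $\sigma_0\ge c$. If $T_+(f)\le0$, Lemma \ref{forms}(\ref{f2}) and the Cauchy--Schwarz inequality give
\[
\|f\|^2\le C|f|_2^2\le C\|f\|\,T_-^{-1}(f)^{1/2},
\]
that is, $\|f\|^2\le CT_-^{-1}(f)$. Hence $\sigma_0\le C$, and normalized maximizing sequences are bounded in $X$. The form $K_j$ is weakly continuous, because $w$ decays exponentially. So the supremum is attained at some $f_0$ with
\[
T_+f_0=-\sigma_0^2T_-^{-1}f_0,\qquad T_-^{-1}(f_0)=1,\qquad\|f_0\|\le C .
\]

Let $X_0=\{y\in X:\langle y,T_-^{-1}f_0\rangle=0\}$. This space is also orthogonal to $f_0$ with respect to the form $T_+$. By Lemma \ref{forms}(\ref{f3}) we have $\langle f_0,w\rangle\ne0$. Hence, given $y\in X_0$, we can choose $s\in\C$ with $\langle y+sf_0,w\rangle=0$, and then
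\[
T_+(y)=T_+(y+sf_0)+|s|^2\sigma_0^2\ge c\big(\|y+sf_0\|^2+\|sf_0\|^2\big)\ge c\|y\|^2 .
\]

In the disk $|\sigma-\sigma_0|\le\sigma_0/2$ we have $\Re\sigma^2>0$. By \eqref{pert}, the real part of $P(\sigma)$ is therefore uniformly coercive on $X_0$ for $m$ large. By the Lax--Milgram theorem there is a unique $y(\sigma)\in X_0$ such that $P(\sigma)(f_0+y(\sigma))$ annihilates $X_0$. It is holomorphic in $\sigma$, and $\|y(\sigma)\|\le Ca^{-1/2}$, because the principal part of $P(\sigma)f_0$ annihilates $X_0$. It remains to make the holomorphic function
\[
\langle P(\sigma)(f_0+y(\sigma)),f_0\rangle=\sigma^2-\sigma_0^2+O(a^{-1/2})
\]
vanish. By Rouch\'e's theorem it has a zero in the disk.

We obtain a nontrivial solution of \eqref{sys} with $\Re\lambda=\Re\sigma\ge\sigma_0/2\ge c$. In our normalization $\omega=3A\asymp\log m$, and the ratio $\lambda/\omega$ is invariant under scaling. Lemma \ref{orb} concludes the proof.
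\end{proof}

\section{The $\ell$-boson stars}\label{shell}

Fix $n\ge0$. To prove Theorem \ref{Th2} it suffices to show that every sequence of $\ell$-boson stars with $n$ nodes and $\ell\to\infty$ has a subsequence whose terms all have a positive eigenvalue. We consider such a sequence and omit its index. Limits are taken along subsequences, and constants may depend on $n$ and on the subsequence.

\subsection{The shape of the shell}
Let $\Lambda=\ell(\ell+1)$ and $h=\Lambda^{-1/3}$. The function $r\int_0^rs^2u^2\,ds$ increases from $0$ to $\infty$. By scaling, we may assume that it takes the value $2\Lambda$ at $r=1$. We set $r=1+hx$, with $x>-1/h$, and
\[
\chi(x)=h^2ru(r),\qquad W(x)=h^2\Big(\phi_\Psi(r)-\omega-\frac\Lambda{r^2}\Big),\qquad M(x)=\int_{-1/h}^x\chi^2 .
\]
Then \eqref{prof} and Newton's theorem give
\begin{equation}\label{ode}
-\chi''=W\chi,\qquad W'=\frac1{r^2}\Big(\frac2r-M\Big),\qquad M'=\chi^2,\qquad M(0)=2 .
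\end{equation}
In particular, $W$ is increasing for $x<0$ and decreasing for $x>0$.

\begin{lemma}\label{limit}
We have $(\chi,W)\to(\chi_*,W_*)$ in $C^1_{\rm loc}(\R)$, where $\chi_*\not\equiv0$ and
\begin{equation}\label{slab}
-\chi_*''=W_*\chi_*,\qquad W_*''=-\chi_*^2 .
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{l1} for every $Q>0$ there is $x_Q$ such that $W\le-Q$ for $|x|\ge x_Q$ and $\ell$ large;
\item\label{l2} $|\chi(x)|\le Ce^{-|x|}$;
\item\label{l3} $|r^{-2}-1|\le o(1)(C-W)$, uniformly in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_0=W(0)=\max W$. Since $\chi$ is nontrivial and vanishes at both ends, $W_0>0$. For $\frac12\le r\le1$ we have $0\le W'\le16$. Thus $W\ge W_0/2$ on an interval of length $d=\min\{W_0/32,\,1/(2h)\}$. As $\chi$ has $n$ zeros, Sturm's theorem gives $d\sqrt{W_0/2}\le(n+1)\pi$. Hence $W_0\le C$.

On $[-1,0]$ the potential $W$ is bounded and $\int\chi^2\le2$. So $\chi(0)$ and $\chi'(0)$ are bounded.

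The function $\tau=\chi'^2+W\chi^2$ vanishes at both ends and satisfies $\tau'=W'\chi^2$. For $x<0$ we have $W'\ge2-M$, while for $x>0$ we have $-W'\ge(M-2)/r^2$. Integrating $\tau'$ over the two half lines, we find
\[
\tau(0)\ge\int_0^2(2-M)\,dM=2,\qquad\tau(0)\ge\frac{(M(x)-2)^2}{2r^2}\quad\hbox{for }x>0 .
\]
The second inequality bounds $M$ locally. By \eqref{ode}, $W$ and $\chi$ are then locally bounded in $C^2$, and they converge to a solution of \eqref{slab}. The first inequality shows that $\chi_*\not\equiv0$.

The limit $W_*$ is strictly concave and $W_*'(0)=0$, so $W_*\to-\infty$ as $|x|\to\infty$. Since $W$ is monotone on each side of $0$, we get (\ref{l1}). Then (\ref{l2}) follows by the maximum principle.

For $|x|\le h^{-1/2}$ we have $|r^{-2}-1|\le Ch^{1/2}$. For $|x|\ge h^{-1/2}$, $-W$ tends to $+\infty$ uniformly by (\ref{l1}). This proves (\ref{l3}) in the region $r\ge\frac12$. For $r\le\frac12$ we have $W'\ge r^{-3}$. Integrating up to $r=\frac12$, where $W<0$, we obtain $r^{-2}\le4-2hW$, and the proof is complete.
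\end{proof}

\subsection{The response of the shell}
In this section $H=-\partial_x^2-W$ on $]-1/h,\infty[$, with the Dirichlet condition, and $H_*=-\partial_x^2-W_*$ on $\R$. The operator $H_*$ has compact resolvent, and its kernel is spanned by $\chi_*$. Differentiating \eqref{slab} and computing $H_*(x\chi_*)$, we find
\begin{equation}\label{sum}
H_*\chi_*'=W_*'\chi_*,\qquad H_*(x\chi_*)=-2\chi_*' .
\end{equation}
In particular $\int W_*'\chi_*^2\,dx=0$. Note also that $W_*'$ is bounded.

Let $\zeta\in C_c^\infty(\R)$ be nonnegative and equal to $1$ near $0$. Our test function for the Poisson equation is
\[
\eta(x)=\big(W_*'(x)-\kappa\big)\,\zeta(h^{1/2}x),
\]
where the constant $\kappa$ is chosen so that $\int\eta\chi^2\,dx=0$. By Lemma \ref{limit}, $\kappa\to0$ and $\eta\chi\to W_*'\chi_*$ in $L^2$. Moreover,
\begin{equation}\label{field}
\int r^2\eta'^2\,dx\to\int\chi_*^4\,dx,\qquad\int\eta^2\,dx\le Ch^{-1/2}.
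\end{equation}

\begin{lemma}\label{resp}
There exist $\e_0>0$, $R_1\in\R$ and $C$ with the following property. For $\ell$ large and $0<|\e|\le\e_0$, the operator $H+\e r^{-2}$ is invertible and, uniformly in $\e$,
\[
\big\langle\eta\chi,(H+\e r^{-2})^{-1}(\eta\chi)\big\rangle\ge\frac12\int\chi_*^4\,dx-R_1\e+\frac{\e^2}4\int\chi_*^2\,dx-C|\e|^3-o(1).
\]
\end{lemma}

\begin{proof}
We extend functions by zero to $\R$. The local convergence of $W$ and Lemma \ref{limit}(\ref{l1}) imply that $H\to H_*$ in the norm resolvent sense. Indeed, if $f_\ell\rightharpoonup f$ in $L^2$, then $(H+C)^{-1}f_\ell$ is bounded in $H^1$ and tight in $L^2$, so it converges strongly to $(H_*+C)^{-1}f$.

We remove the kernel by a perturbation of rank one, setting
\[
\tilde H_\e=H+\e r^{-2}+\langle\,\cdot\,,r^{-2}\chi\rangle\,r^{-2}\chi,\qquad\tilde H_*=H_*+\langle\,\cdot\,,\chi_*\rangle\,\chi_* .
\]
The operator $\tilde H_*$ is invertible. By Lemma \ref{limit}(\ref{l3}), replacing $r^{-2}$ with $1$ changes the form of $\tilde H_\e$ by $o(1)$ relative to that of $H+C$. Hence, for some $\e_0>0$ and for $\ell$ large, $\tilde H_\e$ is invertible for $|\e|\le\e_0$, and
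\[
\tilde H_\e^{-1}\to(\tilde H_*+\e)^{-1}
\]
in norm, uniformly in $\e$.

Let $\e\ne0$ and suppose that $(H+\e r^{-2})y=f$ with $\langle f,\chi\rangle=0$. Testing with $\chi$ gives $\langle y,r^{-2}\chi\rangle=0$, and so $\tilde H_\e y=f$. Taking $f=0$, we see that $H+\e r^{-2}$ is injective. Its essential spectrum is $[h^2\omega,\infty[$, so it is invertible. Taking $f=\eta\chi$, we see that the quantity to be estimated converges uniformly to
\[
\langle f_*,(\tilde H_*+\e)^{-1}f_*\rangle=\langle f_*,\tilde H_*^{-1}f_*\rangle-\e\,|\tilde H_*^{-1}f_*|_2^2+\e^2\langle f_*,\tilde H_*^{-3}f_*\rangle+O(|\e|^3),
\]
where $f_*=W_*'\chi_*$. By \eqref{sum}, $\tilde H_*^{-1}f_*=\chi_*'$, and $\tilde H_*^{-1}\chi_*'$ equals $-\frac12x\chi_*$ up to a multiple of $\chi_*$. Therefore
\begin{align*}
\langle f_*,\tilde H_*^{-1}f_*\rangle&=\int W_*'\chi_*\chi_*'\,dx=\frac12\int\chi_*^4\,dx,\\
\langle f_*,\tilde H_*^{-3}f_*\rangle&=-\frac12\int x\chi_*\chi_*'\,dx=\frac14\int\chi_*^2\,dx .\qedhere
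\end{align*}
\end{proof}

\subsection{The modes of degree $J$}
We give $\mathbb S^2$ its invariant probability measure. Let $Y$ be a real spherical harmonic of odd degree $J<\ell$, with unit $L^2$ norm. We decompose
\[
Y\Y=\sum_p\Z_p,\qquad c_p=\int_{\mathbb S^2}|\Z_p|^2,\qquad\delta_p=p(p+1)-\Lambda,
\]
where the components of $\Z_p\neq0$ are spherical harmonics of degree $p$. Only degrees with $|p-\ell|\le J$ and $p-\ell$ odd occur. In particular $\delta_p\ne0$.

\begin{lemma}\label{harm}
We have $\Y\cdot\Z_p=c_pY$ and
\[
\sum_pc_p=1,\qquad\sum_pc_p\delta_p=J(J+1),\qquad\sum_pc_p\big(\delta_p-J(J+1)\big)^2=2\Lambda J(J+1).
\]
\end{lemma}

\begin{proof}
The kernel $\Y(\sigma)\cdot\Y(\sigma')$ is invariant under rotations. Hence the linear map $Y\mapsto\Y\cdot\Z_p$ commutes with rotations, and it acts as a scalar on the harmonics of degree $J$. Testing with $Y$ shows that this scalar is $c_p$.

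By the same invariance, and since $|\Y|=1$, in an orthonormal frame we have
\[
\Y\cdot\partial_\alpha\Y=0,\qquad\partial_\alpha\Y\cdot\partial_\beta\Y=\tfrac\Lambda2\delta_{\alpha\beta}.
\]
The three sums are now obtained from $|Y\Y|=|Y|$ and from the identity
\[
\sum_p\big(\delta_p-J(J+1)\big)\Z_p=-2\sum_\alpha\partial_\alpha Y\,\partial_\alpha\Y ,
\]
by testing it with $Y\Y$ and by taking its $L^2$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2} completed]
Let $\vartheta\in\,]0,\e_0/3[$ be chosen below, and let $J$ be an odd integer nearest to $\vartheta h^{-1/2}$. Put $\e_p=h^2\delta_p$. Since $\ell h^{3/2}\to1$, Lemma \ref{harm} gives
\begin{equation}\label{mom}
0<|\e_p|\le3\vartheta,\qquad\sum_pc_p\e_p\to0,\qquad\sum_pc_p\e_p^2\to2\vartheta^2 .
\end{equation}

We apply Lemma \ref{jeans}. We take for $\mathcal Y$ the space of the functions $\xi(r)Y$, and for $\mathcal X$ the space of the functions $\sum_pf_p(r)\Z_p$. Then $B\mathcal Y\subset\mathcal X$, and $B^*\mathcal X\subset\mathcal Y$ by Lemma \ref{harm}. On the component of degree $p$, the operator $L_-$ is unitarily equivalent to $h^{-2}(H+\e_pr^{-2})$. So it is invertible on $\mathcal X$ by Lemma \ref{resp}.

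We insert $\eta Y$ in \eqref{J}, change variable from $r$ to $x$, and divide by $4\pi/h$. The condition to be checked becomes
\begin{equation}\label{goal}
2\sum_pc_p\big\langle\eta\chi,(H+\e_pr^{-2})^{-1}(\eta\chi)\big\rangle>\int\big(r^2\eta'^2+h^2J(J+1)\eta^2\big)\,dx .
\end{equation}
Since $h^2J(J+1)=O(h)$, by \eqref{field} the right hand side tends to $\int\chi_*^4\,dx$. By Lemma \ref{resp} and \eqref{mom}, the lower limit of the left hand side is at least
\[
\int\chi_*^4\,dx+\vartheta^2\Big(\int\chi_*^2\,dx-12C\vartheta\Big).
\]
We fix $\vartheta$ so small that the bracket is positive. Then \eqref{goal} holds for $\ell$ large, and Lemmas \ref{jeans} and \ref{orb} give the conclusion.
\end{proof}

\end{document}
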